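\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,booktabs,enumitem,array}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mult}{\operatorname{mult}}\newcommand{\Spec}{\operatorname{Spec}}

\title[Negative multisections and Seshadri constants]{Negative multisections and Seshadri constants on minimal elliptic surfaces}
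\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct irreducible negative curves with prescribed singularities on minimal elliptic surfaces.
Every reduced plane curve singularity occurs on such a curve after a suitable base change of any elliptic surface with $\chi(\OO)>0$.
It follows that every positive rational number is the Seshadri constant of an ample line bundle on a minimal surface with $K^2=0$.
This answers in the negative Szemberg's question whether Seshadri constants on minimal surfaces are at least $1/(2+|K^2|^{1/4})$, and shows that no other positive function of $K^2$ is a lower bound.
The negative curve is split off from a multisection of large degree by passing to the curve of subsets of its fibres.
\end{abstract}

\maketitle

\section{Introduction}

An ample line bundle has a small Seshadri constant when some curve of low degree has a point of high multiplicity.
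In the standard examples this curve is a fibre of a pencil, and the surface is obtained by blowing up the base points.
On a minimal elliptic surface the fibre components have at worst double points, and one might expect a uniform bound.
We show that there is none: after a base change, horizontal curves can be both negative and arbitrarily singular.

\subsection{Seshadri constants on minimal surfaces}
Let $L$ be an ample line bundle on a smooth complex projective surface $X$.
Following Demailly \cite{Dem}, put
$$
\eps(L;x)=\inf_{C\ni x}\frac{L\cdot C}{\mult_xC},\qquad
\eps(L)=\inf_{x\in X}\eps(L;x),
$$
where $C$ runs over the integral curves through $x$.
Szemberg \cite{Sze} proved that $\eps(L;x)\ge1/(1+|K_X^2|^{1/4})$ when $X$ has Picard number one.
He asked whether
\begin{equation}\label{eq:question}
\eps(L;x)\ge\frac{1}{2+|K_X^2|^{1/4}}
\end{equation}
holds for every ample $L$ and every point $x$ on every minimal surface; see also \cite[\S6.1]{Primer}.
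For minimal elliptic surfaces this predicts $\eps(L;x)\ge\frac12$.

\begin{thmA}
For every rational number $r>0$ there exist a minimal surface $X$ of Kodaira dimension one, an ample line bundle $L$ on $X$ and a point $x\in X$ such that
$$
\eps(L)=\eps(L;x)=r .
$$
These surfaces have $K_X^2=0$.
In particular, Seshadri constants on minimal surfaces have no positive lower bound depending only on $K_X^2$.
\end{thmA}

The examples are not confined to special elliptic fibrations.
For an elliptic surface $S\to T$ and a finite morphism $B\to T$ of smooth connected projective curves, write $S_B$ for the relatively minimal model of $S\times_TB$.
If $\chi(\OO_S)>0$, then every positive rational number is a Seshadri constant on some $S_B$.
If $\chi(\OO_S)=0$, then all Seshadri constants on all the surfaces $S_B$ are at least $1$.
This dichotomy is Corollary~\ref{cor:dichotomy}.

\subsection{A base-change construction of the negative curve}
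Theorem~A is a consequence of the following existence statement.
Here and below, $F$ denotes the class of a fibre.

\begin{thmB}[Negative curves with prescribed singularities]
Let $S\to T$ be a relatively minimal elliptic surface with $\chi(\OO_S)>0$, and let $(\Gamma,0)$ be a reduced plane curve singularity of multiplicity $m\ge2$.
Then there is a finite cover $B\to T$ such that $X=S_B$ is a minimal surface of Kodaira dimension one and contains an integral curve $C$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $C\cdot F=m$, and the germ of $C$ at some point is analytically isomorphic to $(\Gamma,0)$.
\item Some fibre component $\Theta$ satisfies $C\cdot\Theta=1$.
\item We have $C^2<0$.
\end{enumerate}
\end{thmB}

The source of negativity is that every section of a relatively minimal elliptic surface has self-intersection $-\chi(\OO)$.
A sum of $m$ sections therefore has negative square as soon as their mutual intersections are small compared with $\chi(\OO)$.
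Such a reducible divisor has degree at least $m$ with respect to any ample line bundle, so it does not give a small Seshadri constant.
The task is to obtain an irreducible curve with the same behaviour.

We start with a multisection $D$ of large degree $d$ which has the prescribed singularity.
Over the curve $B$ parametrizing $m$-element subsets of the fibres of $D\to T$, the pull-back of $D$ contains a tautological curve $C$ of degree $m$.
Under the hypotheses of Theorem~\ref{thm:split}, this curve is irreducible, it inherits the singularity, and
$$
C^2=\binom{d-2}{m-2}(D^2+d\chi)-m\binom dm\chi,\qquad \chi=\chi(\OO_S).
$$
For large $d$, the right-hand side is negative once $D^2/(\chi d^2)$ is sufficiently small.
We arrange this by a preliminary tower of base changes, each of which adds a section meeting the previous ones relatively rarely.

\subsection{Earlier bounds and geometric context}
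Table~\ref{tab:bounds} compares Theorem~A with what is known for other classes of surfaces.
Except in the first row, the point $x$ is arbitrary.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Setting & Lower bound for $\eps(L;x)$ & Source\\
\midrule
Any surface, very general point & $1$ & Ein--Lazarsfeld \cite{EL}\\
Picard number one & $1/(1+|K^2|^{1/4})$ & Szemberg \cite{Sze}\\
Blow-ups of the plane & none & Miranda; see \cite[Example~5.2.1]{Laz}\\
Blow-ups of a given surface & none & \cite{Bau}, \cite{HP}\\
Minimal, Kodaira dimension $\le0$ & $1/2$ & well known; Proposition~\ref{prop:low}\\
\midrule
Minimal, Kodaira dimension $1$ & none & Theorem~A\\
\bottomrule
\end{tabular}
\caption{Uniform lower bounds for Seshadri constants on surfaces.}\label{tab:bounds}
\end{table}

The closest earlier construction is Miranda's.
He places a plane curve with a point of high multiplicity in a pencil all of whose members are integral, and blows up the base points.
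On the resulting surface there is an ample line bundle of degree one on the fibres.
Bauer \cite[Proposition~3.3]{Bau} extended this to blow-ups of surfaces of Picard number one, and Hanumanthu--Parameswaran \cite{HP} recently extended it to blow-ups of arbitrary surfaces.

We keep Miranda's idea of giving a very singular curve degree one, but we apply it to a negative multisection.
A double cover of his surface is already minimal of general type and violates \eqref{eq:question}, as we check in Proposition~\ref{prop:gt}.
In that example, however, $K^2$ grows quadratically with the multiplicity, so it only shows that the exponent in \eqref{eq:question} would have to be changed.
Theorem~A excludes every correction of this kind.

Two classical devices enter the proof.
One is the production of a new section by base change to a multisection, familiar from the construction of complete families of curves.
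The other is van der Waerden's method of forcing a Galois group to be symmetric by prescribing three cycle types.

\subsection{Organization}
In Section~\ref{sec:ample} we pass from a singular negative curve to an ample line bundle with a prescribed Seshadri constant.
In Section~\ref{sec:split} we split off a curve from a multisection and compute its self-intersection.
The multisection is constructed in Section~\ref{sec:multi}, and the main theorems are proved in Section~\ref{sec:proofs}.
Section~\ref{sec:scope} describes the limits of the method.
Appendix~\ref{sec:other} answers Szemberg's question in the remaining Kodaira dimensions.
All varieties are projective and defined over $\CC$.

\section{From a singular negative curve to an ample divisor}\label{sec:ample}

The degree of an ample line bundle on a negative curve is restricted only by divisibility.
We use this in the following form.

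\begin{proposition}\label{prop:ample}
Let $C$ be an integral curve on a smooth surface $X$, with $C^2<0$, and suppose that $C\cdot\Theta=1$ for some divisor $\Theta$.
Let $m$ be the largest multiplicity of a point of $C$, and let $x$ be a point where it is attained.
Then for every integer $j\ge1$ there is an ample line bundle $L$ on $X$ with
$$
\eps(L)=\eps(L;x)=\frac jm .
$$
\end{proposition}

\begin{proof}
Put $c=-C^2$ and let $H$ be very ample.
Choose an integer $N\ge1$ so large that, for $H'=NcH+j\Theta$, the divisor $H'-jH$ is ample.
Set
$$
L=H'+N(H\cdot C)\,C .
$$
Then $L\cdot C=j$.
If $Z\ne C$ is an integral curve and $y\in Z$, then
$$
L\cdot Z\ge H'\cdot Z\ge jH\cdot Z\ge j\mult_yZ .
$$
In particular, $L$ is positive on every curve, and $L^2=L\cdot H'+N(H\cdot C)j>0$.
Hence $L$ is ample by the Nakai--Moishezon criterion.
The curves other than $C$ have Seshadri quotient at least $j$ at every point.
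The smallest quotient of $C$ is $j/m$, and it is attained at $x$.
\end{proof}

\section{Splitting off a negative multisection}\label{sec:split}

An \emph{elliptic surface} is a smooth surface $S$ with a morphism $\pi\colon S\to T$ onto a smooth curve, whose general fibre is a connected curve of genus one.
We assume that $\pi$ is relatively minimal, and write $\chi=\chi(\OO_S)$.
We use Kodaira's classification of singular fibres and the formulas
\begin{equation}\label{eq:canonical}
K_S\equiv\Bigl(2g(T)-2+\chi+\sum_i\bigl(1-\tfrac1{n_i}\bigr)\Bigr)F,\qquad
12\chi=\sum_{t\in T}e\bigl(\pi^{-1}(t)\bigr),
\end{equation}
where the $n_i$ are the multiplicities of the multiple fibres and $e$ is the topological Euler number; see \cite[Chapter~V]{BHPV}.
In particular $K_S^2=0$.
Moreover $\chi\ge0$, with equality exactly when every fibre has smooth support.

\subsection{Admissible base changes}
Suppose that $\pi$ has a section.
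There are then no multiple fibres, and adjunction gives
\begin{equation}\label{eq:section}
\sigma^2=-\chi\qquad\text{for every section }\sigma .
\end{equation}

We call a finite morphism $B\to T$ of smooth connected curves \emph{admissible} if it is \'etale over the critical values of $\pi$.
In that case $S\times_TB$ is smooth over $B$ away from these values, and it is \'etale over $S$ near the singular fibres.
It is therefore a smooth, relatively minimal elliptic surface, in which every singular fibre of $S$ appears $\deg(B/T)$ times.
Thus
\begin{equation}\label{eq:chi}
S_B=S\times_TB,\qquad \chi(\OO_{S_B})=\deg(B/T)\,\chi .
\end{equation}
A composition of admissible base changes is admissible.

An \emph{admissible multisection} is an integral curve $D\subset S$ which dominates $T$ and meets each singular fibre transversally, at points where $\pi$ is smooth.
Its \emph{degree} is $d=D\cdot F$.
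The normalization of $D$ is an admissible cover of $T$, and so is the Galois closure of this cover.
The corresponding Galois group is the \emph{monodromy group} of $D$, a transitive subgroup of the symmetric group $\fS_d$.

\subsection{The curve of subsets}

\begin{theorem}[Splitting criterion]\label{thm:split}
Let $\pi\colon S\to T$ be a relatively minimal elliptic surface with a section.
Let $D$ be an admissible multisection of degree $d$, and let $2\le m<d$.
Assume the following.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item The monodromy group of $D$ is $\fS_d$.
\item At some point $x_0$ of a smooth fibre, $D$ meets that fibre with intersection multiplicity $m$.
\item Some component $\Theta_0$ of a singular fibre satisfies $1\le D\cdot\Theta_0\le d-m+1$.
\end{enumerate}
Then there are an admissible cover $B\to T$ of degree $\binom dm$ and an integral curve $C\subset S_B$ such that $C\cdot F=m$, the germ of $C$ at some point is analytically isomorphic to $(D,x_0)$, and $C\cdot\Theta=1$ for some fibre component $\Theta$.
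Moreover,
\begin{equation}\label{eq:square}
C^2=m\binom dm\left((m-1)\,\frac{D^2+d\chi}{d(d-1)}-\chi\right).
\end{equation}
\end{theorem}

\begin{proof}
Let $\widetilde T\to T$ be the Galois closure of the normalization of $D$, and put $\widetilde S=S\times_T\widetilde T$.
The pull-back $D\times_T\widetilde T$ of $D$ is flat over $\widetilde T$, and its generic fibre consists of $d$ reduced rational points.
So it is a sum of distinct sections $\sigma_1+\dots+\sigma_d$, which $\fS_d$ permutes in the standard way.
By \eqref{eq:section} and \eqref{eq:chi}, we have $\sigma_i^2=-d!\,\chi$.
By double transitivity, the number $\nu=\sigma_i\cdot\sigma_j$ is the same for all $i\ne j$.
Squaring the pull-back of $D$ gives
$$
d!\,D^2=-d\cdot d!\,\chi+d(d-1)\nu,\qquad\text{that is,}\qquad
\nu=d!\,\frac{D^2+d\chi}{d(d-1)} .
$$

Let $G=\fS_m\times\fS_{d-m}$ be the stabilizer of $\{1,\dots,m\}$, and put $B=\widetilde T/G$.
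This is an admissible cover of $T$ of degree $\binom dm$.
The sections $\sigma_1,\dots,\sigma_m$ form a single $G$-orbit, so they define a closed point of degree $m$ on the generic fibre of $S_B\to B$.
Let $C$ be its closure.
It is an integral curve with $C\cdot F=m$.
Its pull-back under the morphism $\widetilde S\to S_B$, which has degree $m!\,(d-m)!$, is $\sigma_1+\dots+\sigma_m$.
Hence
$$
m!\,(d-m)!\,C^2=-m\cdot d!\,\chi+m(m-1)\nu ,
$$
which is \eqref{eq:square}.

It remains to examine $C$ near two fibres.
Write $D_t=D\cap\pi^{-1}(t)$.
Over the open subset of $T$ where $D\to T$ is \'etale, the points of $B$ are the pairs $(t,J)$ with $J$ an $m$-element subset of $D_t$.
All such subsets occur, by (M1), and the fibre of $C$ over $(t,J)$ is $J$.

Let $\Delta$ be a small disc centred at a point of $T$, and suppose that $D'$ is a union of connected components of $D\cap\pi^{-1}(\Delta)$, of total degree $m$ over $\Delta$.
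Then $t\mapsto(t,D'_t)$ is a holomorphic section of $B\to T$ over the punctured disc.
Since $B\to T$ is finite, it extends over $\Delta$, and its image is an open disc $\Delta'\subset B$.
The projection $S_B\to S$ identifies the part of $S_B$ over $\Delta'$ with $\pi^{-1}(\Delta)$.
It identifies $C$ with $D'$ there, because both curves are reduced, have no vertical components, and agree over the punctured disc.

First take $\Delta$ centred at $\pi(x_0)$, and let $D'$ be the connected component through $x_0$.
It has degree $m$ by (M2).
So $C$ has a germ isomorphic to $(D,x_0)$.

Next take $\Delta$ centred at $\pi(\Theta_0)$.
Since $D$ is admissible, it consists over $\Delta$ of $d$ disjoint local sections, exactly $D\cdot\Theta_0$ of which meet $\Theta_0$.
By (M3), we can form $D'$ from one local section meeting $\Theta_0$ and $m-1$ local sections missing it.
The copy $\Theta$ of $\Theta_0$ over the centre of $\Delta'$ then satisfies $C\cdot\Theta=1$.
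\end{proof}

\section{Construction of the multisection}\label{sec:multi}

In this section $\pi\colon S\to T$ is a relatively minimal elliptic surface with a section and with $\chi>0$.

An admissible multisection must avoid the fibre components of multiplicity greater than one, so we contract them.
In each fibre where they occur, they form a proper subconfiguration of an extended Dynkin diagram of $(-2)$-curves.
By Artin's theorem \cite{Art}, they can be contracted to rational double points on a normal projective surface $\bar S$.
The induced morphism $\bar\pi\colon\bar S\to T$ is smooth outside a finite set $\Sigma$.
Sections do not meet the contracted curves, so they are Cartier divisors on $\bar S$, and so are the fibres.
We identify Cartier divisors on $\bar S$ with their pull-backs to $S$.
By Bertini's theorem, a general member of a very ample linear system on $\bar S$ is a smooth admissible multisection.

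\subsection{Ample divisors of small volume}

\begin{lemma}\label{lem:sections}
Let $\eta>0$ and let $s\ge1$ be an integer.
After an admissible base change, $S$ has $s$ distinct sections $\sigma_1,\dots,\sigma_s$ such that
$$
\sigma_i\cdot\sigma_j<\eta\,\chi(\OO_S)\qquad\text{for all }i\ne j .
$$
\end{lemma}

\begin{proof}
We argue by induction on $s$, the case $s=1$ being our hypothesis.
Suppose that $s$ such sections are given, and consider the divisor
\begin{equation}\label{eq:P}
P=\sigma_1+\dots+\sigma_s+\chi F
\end{equation}
on $\bar S$.
We have $P\cdot F=s$, and \eqref{eq:section} gives
\begin{equation}\label{eq:Psigma}
0\le P\cdot\sigma_i=\sum_{j\ne i}\sigma_i\cdot\sigma_j<s\eta\chi .
\end{equation}
Since $P$ is also non-negative on every curve other than the $\sigma_i$, it is nef.

Let $H$ be an ample divisor on $\bar S$.
For $N\gg0$, the ample divisor $A=NP+H$ satisfies $A\cdot\sigma_i<\eta\chi\,(A\cdot F)$ for all $i$, by \eqref{eq:Psigma}.
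Choose a smooth admissible multisection $B$ in a multiple of $A$, and put $b=B\cdot F$.
Then $B\cdot\sigma_i<\eta b\chi$.

On $S_B$ we have $\chi(\OO_{S_B})=b\chi$.
The pull-backs $\sigma_i'$ of the given sections satisfy
$$
\sigma_i'\cdot\sigma_j'=b\,(\sigma_i\cdot\sigma_j)<\eta b\chi\qquad(i\ne j).
$$
The inclusion $B\subset S$ defines a further section $\tau$ of $S_B$, which projects isomorphically onto $B\subset S$.
It differs from the $\sigma_i'$, because $B^2>0>\sigma_i^2$.
By the projection formula, $\tau\cdot\sigma_i'=B\cdot\sigma_i<\eta b\chi$.
This completes the induction.
\end{proof}

\begin{proposition}\label{prop:small}
Let $\delta>0$.
After an admissible base change, there is an ample Cartier divisor $A$ on $\bar S$ with
$$
A^2<\delta\,\chi(\OO_S)\,(A\cdot F)^2 .
$$
\end{proposition}

\begin{proof}
Choose $\eta>0$ and $s$ with $\eta+1/s<\delta$, and apply Lemma~\ref{lem:sections}.
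The nef divisor \eqref{eq:P} satisfies
$$
P^2=\sum_iP\cdot\sigma_i+s\chi<\Bigl(\eta+\frac1s\Bigr)\chi\,s^2<\delta\chi\,(P\cdot F)^2 .
$$
The same strict inequality holds for $A=NP+H$, with $H$ ample on $\bar S$ and $N\gg0$.
\end{proof}

\subsection{Prescribing the singularity and the monodromy}

We use finite determinacy in the following form \cite[Chapter~I, \S2.2]{GLS}.
If $f\in\CC\{u,v\}$ is reduced and vanishes at the origin, then there is an integer $n$ such that every germ congruent to $f$ modulo $(u,v)^n$ defines a curve singularity analytically isomorphic to $\{f=0\}$.

\begin{proposition}\label{prop:multi}
Let $A$ be an ample Cartier divisor on $\bar S$, let $x_0$ be a point of a smooth fibre $F_0$, and let $(\Gamma,0)$ be a reduced plane curve singularity of multiplicity $m$.
For every sufficiently large integer $M$ there is an admissible multisection $D$, of degree $d=M(A\cdot F)$, such that:
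\begin{enumerate}[label=\textup{(\alph*)}]
\item $D\equiv MA-cF$ for some integer $c\ge0$;
\item $(D,x_0)\cong(\Gamma,0)$, and $D$ meets $F_0$ at $x_0$ with intersection multiplicity $m$;
\item the monodromy group of $D$ is $\fS_d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Embed $(\Gamma,0)$ in $(S,x_0)$ so that the tangent line of $F_0$ is not in its tangent cone.
Let $f$ be a local equation, and let $n>m$ be an order of determinacy of $f$.
Choose three further smooth fibres $F_1,F_2,F_3$.
Let $Y\subset\bar S$ be the disjoint union of the following closed subschemes: the fat point $\Spec\OO_{S,x_0}/\fm_{x_0}^n$, the double fibres $2F_1,2F_2,2F_3$, and the singular fibres of $\bar\pi$.
For $M\gg0$ we have $d\ge4$, the line bundle $\cL=\OO_{\bar S}(MA)$ is very ample, and the restriction map
$$
H^0(\bar S,\cL)\longrightarrow H^0(Y,\cL|_Y)
$$
is surjective by Serre vanishing.
We prescribe a section on each part of $Y$.

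On the fat point we take the class of $f$, in a local trivialization of $\cL$.
On the singular fibres we take the restriction of a general section of $\cL$.
Its zeros on these fibres are simple and lie outside $\Sigma$.

Each $\cL|_{F_i}$ has degree $d$ on a curve of genus one.
It follows that there are sections on $F_1,F_2,F_3$ with respective divisors
$$
d\,p_1,\qquad (d-1)p_2+q,\qquad 2p_3+q_1+\dots+q_{d-2},
$$
where the points displayed in each divisor are distinct.
Indeed, the first exists because multiplication by $d$ on an elliptic curve is surjective.
For the second, take $p_2$ general.
For the third, note that $\cL|_{F_3}(-2p_3)$ has degree at least $2$ and is therefore base point free.
Since $\OO_{F_i}(-F_i)$ is trivial and $H^1(F_i,\cL|_{F_i})=0$, the sequence
$$
0\to H^0(F_i,\cL|_{F_i})\to H^0(2F_i,\cL|_{2F_i})\to H^0(F_i,\cL|_{F_i})\to0
$$
is exact.
The space on the left contains a section not vanishing at $p_i$.
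We can therefore lift the chosen section to $2F_i$ so that its differential at $p_i$ is non-zero.

Take a global section of $\cL$ with these restrictions, and write its divisor as $D+V$, with $D$ horizontal and $V$ vertical.
The section does not vanish identically on $F_1,F_2,F_3$ or on any component of a singular fibre of $\bar\pi$.
Its restriction to $F_0$ has order exactly $m$ at $x_0$.
Hence $V$ is a sum of $c\ge0$ smooth fibres, all different from $F_0,\dots,F_3$.
This proves (a), and (b) follows from the choice of $n$.

Every component of $D$ meets $F_1$.
But $D$ meets $F_1$ only at $p_1$, and it is smooth at that point.
So $D$ is integral.
It is admissible by our choice on the singular fibres.
Since $D$ is smooth along $F_1,F_2,F_3$, its local monodromies at these fibres are a $d$-cycle, a $(d-1)$-cycle and a transposition.
A subgroup of $\fS_d$ containing the first two is doubly transitive.
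It then contains all conjugates of the transposition, which proves (c).
\end{proof}

\section{Proofs of Theorems A and B}\label{sec:proofs}

We first reduce to the setting of the preceding sections.
The behaviour of Kodaira fibres under base change which we use can be found in \cite{Mir}.

\begin{lemma}\label{lem:prep}
Let $S\to T$ be a relatively minimal elliptic surface with $\chi(\OO_S)>0$.
There is a finite cover $B\to T$, with $g(B)\ge1$, such that $S_B$ has a section and a fibre with at least two components of multiplicity one.
\end{lemma}

\begin{proof}
Suppose first that the $j$-invariant has a pole.
Base change to a smooth multisection produces a section, and the $j$-invariant still has a pole.
So there is a fibre of type $I_b$ or $I_b^*$ with $b\ge1$.
After a double cover branched at that point, it becomes a fibre of type $I_{2b}$.

If the $j$-invariant has no pole, then \eqref{eq:canonical} shows that there is a fibre of one of the types $II$, $III$, $IV$, $I_0^*$, $IV^*$, $III^*$, $II^*$.
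Such a fibre has a component of multiplicity one, which a general very ample curve $B\subset S$ meets transversally at smooth points of the fibre.
The map $B\to T$ is \'etale at these points.
Hence $S_B$ has a section and a fibre of the same type.
All the listed types except $II$ and $II^*$ have at least two components of multiplicity one.
A double cover branched at the corresponding point changes $II$ into $IV$ and $II^*$ into $IV^*$.

In both cases, a further double cover branched at four general points gives a base of positive genus.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{lem:prep}, we may assume that $g(T)\ge1$, that $\pi$ has a section, and that some fibre has two distinct components $\Theta_0,\Theta_1$ of multiplicity one.
These properties are preserved by admissible base changes.
By \eqref{eq:canonical}, they imply that $\chi>0$ and that the canonical class is numerically a positive multiple of $F$.
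So all the surfaces which follow are minimal of Kodaira dimension one.

By Proposition~\ref{prop:small}, after an admissible base change there is an ample Cartier divisor $A$ on $\bar S$ with
$$
\frac{A^2}{a^2}<\frac{\chi}{m-1},\qquad a=A\cdot F .
$$
For $M\gg0$, let $D$ be the multisection of degree $d=Ma$ given by Proposition~\ref{prop:multi}.
It satisfies (M1) and (M2).
The curves $\Theta_0$ and $\Theta_1$ are not contracted on $\bar S$, so
$$
D\cdot\Theta_0=M(A\cdot\Theta_0)\ge M,\qquad
d-D\cdot\Theta_0\ge D\cdot\Theta_1\ge M .
$$
Thus (M3) holds, and $m<d$, once $M\ge m$.
Finally, $D^2=M^2A^2-2cd\le M^2A^2$, and therefore
$$
\frac{D^2+d\chi}{d(d-1)}\le\frac{M^2A^2+Ma\chi}{Ma(Ma-1)} .
$$
The right-hand side tends to $A^2/a^2$ as $M\to\infty$, so it is smaller than $\chi/(m-1)$ for large $M$.
Theorem~\ref{thm:split} now gives a curve $C$ satisfying (a) and (b), and \eqref{eq:square} shows that $C^2<0$.
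\end{proof}

\begin{proof}[Proof of Theorem A]
Write $r=j/m$ with integers $j\ge1$ and $m\ge2$.
Apply Theorem~B to an ordinary $m$-fold point and to any relatively minimal elliptic surface with $\chi>0$, for instance a rational one.
The resulting curve $C$ has a point $x$ of multiplicity $m$.
Since $C$ is horizontal and $C\cdot F=m$, it has no point of larger multiplicity.
Proposition~\ref{prop:ample} gives the required line bundle, and $K_X^2=0$ by \eqref{eq:canonical}.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $S\to T$ be a relatively minimal elliptic surface.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\chi(\OO_S)>0$, then every positive rational number equals $\eps(L)$ for some ample line bundle $L$ on some base change $S_B$.
\item If $\chi(\OO_S)=0$, then $\eps(L)\ge1$ for every ample line bundle $L$ on every base change $S_B$.
\end{enumerate}
\end{corollary}

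\begin{proof}
Part (a) was shown in the proof of Theorem~A.
The condition $\chi=0$ means that the Jacobian fibration is smooth, so it is preserved by base change.
It is therefore enough to prove (b) on $S$ itself.

Let $C$ be an integral curve with a point of multiplicity $m$.
We must show that $L\cdot C\ge m$, and we may assume that $m\ge2$.
The fibres have smooth support, so $C$ is horizontal.
Let $\gamma$ be the genus of its normalization.
The ramification indices of the normalization over a fibre of multiplicity $n_i$ are divisible by $n_i$.
The Hurwitz formula and \eqref{eq:canonical} therefore give $2\gamma-2\ge K_S\cdot C$.
By adjunction,
$$
C^2\ge2\bigl(p_a(C)-\gamma\bigr)\ge m(m-1).
$$
The Hodge index theorem gives $(L\cdot C)^2\ge L^2\,C^2>(m-1)^2$.
Since $L\cdot C$ is a positive integer, it is at least $m$.
\end{proof}

\section{Scope of the construction}\label{sec:scope}

The argument uses the genus of the fibres mainly through formula \eqref{eq:section}.
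Because of it, the new section in Lemma~\ref{lem:sections} is as negative as the old ones, although it comes from an ample curve.
On a ruled surface the new section need not be negative, and the induction breaks down.

The curves obtained are nearly as negative as adjunction allows.
On a relatively minimal elliptic surface $X$ with a section, the Hurwitz formula gives $C^2\ge-m\chi(\OO_X)$ for every integral multisection of degree $m$.
By \eqref{eq:chi} and \eqref{eq:square}, our curves satisfy
$$
\frac{C^2}{m\chi(\OO_X)}=(m-1)\,\frac{D^2+d\chi}{d(d-1)\chi}-1 .
$$
This is arbitrarily close to $-1$ when $\delta$ in Proposition~\ref{prop:small} is small and $M$ is large.

The surface $X$ depends on $m$, and neither $\chi(\OO_X)$ nor the genus of the base stays bounded.
Thus Theorem~A does not decide Demailly's question \cite{Dem} whether Seshadri constants are bounded below on a fixed surface, and Theorem~B does not contradict the bounded negativity conjecture.
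The method also gives no examples with base $\PP^1$, and we do not know whether minimal elliptic surfaces over $\PP^1$ admit a uniform bound.

\appendix
\section{Minimal surfaces of the other Kodaira dimensions}\label{sec:other}

The two statements below are not used in the proofs of Theorems~A and~B.
Together with Theorem~A, they show that \eqref{eq:question} holds for all minimal surfaces of a given Kodaira dimension $\kappa$ if and only if $\kappa\le0$.
The first is well known, and we include the short argument.

\begin{proposition}\label{prop:low}
On a minimal surface $X$ of Kodaira dimension at most zero, every ample line bundle $L$ satisfies $\eps(L)\ge\frac12$.
\end{proposition}

\begin{proof}
Let $C$ be an integral curve with a point of multiplicity $m$.
Since $L\cdot C\ge1$, we may assume that $m\ge3$.
By the Hodge index theorem it suffices to show that $C^2\ge m^2/4$.
This is clear on $\PP^2$.
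If $K_X\equiv0$, then $C^2=2p_a(C)-2\ge m(m-1)-2\ge m^2/4$.

In the remaining case $X$ is a $\PP^1$-bundle over a curve $T$, and $k=C\cdot F\ge m$.
The classes $K_{X/T}$ and $F$ have square zero and span $N^1(X)$, so $K_{X/T}\cdot C=-C^2/k$.
Adjunction and the Hurwitz formula give
$$
\Bigl(1-\frac1k\Bigr)C^2=2p_a(C)-2-k\bigl(2g(T)-2\bigr)\ge m(m-1),
$$
which implies the claim.
\end{proof}

The second is a direct variant of Miranda's example \cite[Example~5.2.1]{Laz}.

\begin{proposition}\label{prop:gt}
For every $m\ge4$ there are a minimal surface $X$ of general type with $K_X^2=2(m-2)^2$, an ample line bundle $L$ and a point $x\in X$ such that
$$
\eps(L;x)\le\frac1m<\frac1{2+|K_X^2|^{1/4}} .
$$
\end{proposition}

\begin{proof}
Let $\Gamma\subset\PP^2$ be the integral curve $v^mw=u^{m+1}$, which has a point of multiplicity $m$.
The non-integral curves of degree $m+1$ form a closed subset of codimension at least two in the complete linear system.
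So a general pencil containing $\Gamma$ has only integral members, and it has $(m+1)^2$ distinct base points.
Blowing them up gives a fibration $Y\to\PP^1$ with a section and with $K_Y+F=(m-2)H$, where $H$ is the pull-back of a line.

Let $\rho\colon X\to Y$ be the base change along a double cover of $\PP^1$ branched at two non-critical values.
Then $K_X=(m-2)\rho^*H$ is nef and big, and $K_X^2=2(m-2)^2$.
The induced fibration of $X$ has integral fibres and a section $\sigma$, so $\sigma$ is relatively ample.
Adding a large multiple of a fibre gives an ample divisor $L$ of degree one on the fibres.
One of these fibres is isomorphic to $\Gamma$, which gives the first inequality at its singular point.
The second is equivalent to $(m-2)^2>2$.
\end{proof}

\end{document}
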